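# Immersed Hodge Stars for Second-Order Yee Schemes at Dielectric Edges and Corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electric fields are in general unbounded at dielectric edges and corners, and the finite-difference time-domain method loses its second-order accuracy there even with subpixel smoothing. We prove that, in three dimensions, second order can be restored by changing only the inverse permittivity matrix. The new matrix is a discrete Hodge star built from solutions of local interface problems. It is symmetric and positive definite, its stencil is bounded independently of the mesh size, and it keeps Yee's time step limit. Eigenfrequencies and the reconstructed magnetic field converge with second order, and there are no spurious modes. The permittivity is only assumed to have bounded variation along rays. The estimates therefore hold uniformly for media with edges, vertices, junctions, cusps and layers thinner than a cell. The main analytic tool is a Taylor expansion with boundedly many terms that is valid at every point and scale of such a medium.

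## 1 Introduction

Ridge waveguides, etched slabs and woodpile crystals all have sharp dielectric edges. They are commonly simulated by the finite-difference time-domain (FDTD) method of Yee [28], which is explicit, conservative and of second order in smooth media. At distance $r$ from an edge, however, the electric field typically behaves like $r^{\lambda-1}$ with $\lambda<1$. Where several materials meet, $\lambda$ can be arbitrarily small [8]. On a grid of size $h$ the cells along the edge then hold an energy of order $h^{2\lambda}$, and one expects frequency errors of that size.

The known remedies are of two kinds: (i) keep Yee's grid and adjust the material matrix; (ii) give up Yee's scheme and adapt the mesh or the basis.

The standard method of the first kind is subpixel smoothing [10, 23]. At corners its observed order lies between one and two [10], and Oskooi, Kottke and Johnson [23] name an accurate treatment of corners as the remaining challenge. The second-order matrix of Bauer, Werner and Cary [4] assumes a locally flat interface. It is also nonsymmetric and unstable in time, and its stable symmetrization is of first order [26].

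Methods of the second kind include graded meshes [22], whose small cells restrict the time step. Singular complement methods [1] and enriched elements [18] need explicitly known singular functions. Energy correction [9] changes very few matrix entries, but treats scalar problems on fitted planar meshes. Multiscale methods handle general coefficients and relax the time step restriction [11, 13, 19, 24]. Their patches or local dimensions grow as $h\to0$, and their mass matrices are not diagonal.

For smooth interfaces, Cao, Chen, Guo and Lin [5] introduced immersed virtual elements; see also [6]. They build a conforming de Rham complex from solutions of local interface problems and regard the coefficient as a Hodge star. A second family of local spaces, which need be neither conforming nor unisolvent, supplies the approximation power. A stabilization ties the two together. Can this division of labor make Yee's scheme second order when the fields are singular? We show that it can.

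On the torus $\Omega=\mathbb R^3/\mathbb Z^3$ we consider
$$
\partial_t\mathbf D=\operatorname{curl}\mathbf H,\qquad \partial_t\mathbf H=-\operatorname{curl}\mathbf E+\mathbf g,\qquad \mathbf E=\varepsilon^{-1}\mathbf D. \tag{1.1}
$$
Here $\varepsilon$ is a measurable symmetric matrix field with $0<\varepsilon_{\min}\le\varepsilon\le\varepsilon_{\max}$. With Yee's curl matrix $C$ and time step $\tau$, the scheme reads
$$
b^{n+1/2}=b^{n-1/2}-\tau C^{\mathsf T}\Xi d^n+\tau g^n,\qquad d^{n+1}=d^n+\tau Cb^{n+1/2}. \tag{1.2}
$$
Suppose that $\varepsilon$ has bounded variation along rays (Assumption 2.1). We construct a matrix $\Xi$ with the following properties.

1. It is symmetric and uniformly positive definite, and it has a bounded stencil. The scheme is stable for $\tau<h\sqrt{\varepsilon_{\min}/3}$ (Theorem 5.2).
2. For piecewise constant media with piecewise smooth interfaces, it is the standard matrix except within $O(h)$ of the interfaces and in a fixed, arbitrarily thin tube around their edges and vertices.
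3. All eigenfrequencies, counted with multiplicity, satisfy $|\omega_{h,j}^{-2}-\omega_j^{-2}|\lesssim h^2$ (Theorem 5.6).
4. In the time domain, the reconstructed fields have $L^2(\Omega)$ errors $O(h^2)$ for $\mathbf H$ and $O(h)$ for $\mathbf E$ (Theorem 6.2).

No singular exponent enters these rates, and the grid need not resolve the geometry. We know of no earlier Yee scheme that is proved to be of second order at three-dimensional dielectric corners.

Two steps are new. The first is a Taylor theorem with boundedly many terms (Theorem 4.4), which replaces the piecewise polynomial spaces of [5]. The second places the amplitudes of these terms in Yee's own unknowns, as circulations around selected edges. This is done so that the magnetic mass matrix can remain the identity.

Several tools are borrowed. Expansions in cones go back to Kondrat'ev [16], and the persistence of spectral splittings is classical [14]. Counting non-conical scales is an idea of quantitative stratification [7]. Comparison across dyadic balls follows Campanato and Avellaneda–Lin [2]. We also use the partition of unity method [20] and a polynomial filter of the kind used in local time stepping [12, 15].

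Section 2 fixes the setting. Section 3 constructs the spaces, and Section 4 proves their approximation properties. Sections 5 and 6 treat the eigenvalue problem and the time-dependent problem.

## 2 Preliminary

### 2.1 Media

We write $(\cdot,\cdot)_G$ and $\|\cdot\|_G$ for the $L^2(G)$ product and norm, and omit $G=\Omega$.

**Assumption 2.1 (Bounded variation along rays).** There is $V<\infty$ such that
$$
\frac1{4\pi}\int_{S^2}\operatorname*{Var}_{0<r<1/4}\varepsilon(x+r\theta)\,d\theta\le V\qquad\text{for all }x\in\Omega,
$$
where $\operatorname{Var}$ is the essential total variation in the spectral norm.

Suppose that $\varepsilon$ is locally constant off a closed set $\Gamma$. If the rays from any point meet $\Gamma$ at most $n$ times on average, we may take $V=n\varepsilon_{\max}$. This covers all solids built from a bounded number of convex bodies, or of algebraic surfaces of bounded degree. The bound does not depend on their sizes, angles or mutual distances.

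The assumption also holds if $\Gamma$ lies in finitely many compact $C^{1,\alpha}$ surfaces. In that case the average number of crossings is controlled by $\int_\Gamma|\mathbf n\cdot(y-x)|\,|y-x|^{-3}dS_y$, which is bounded by the classical estimate for double layer potentials. Conditions of this type are familiar in potential theory [17].

Next we choose the region in which the scheme is to be left unchanged.

**Assumption 2.2 (The plain region).** The set $\Omega_0\subset\Omega$ is open and possibly empty, $\varepsilon$ is locally constant on it, and
$$
\|\nabla\mathbf D\|_{\Omega_0}\le c_0\big(\|\mathbf D\|+\|\operatorname{curl}\varepsilon^{-1}\mathbf D\|\big)\qquad\text{whenever }\operatorname{div}\mathbf D=0 .
$$

This does not restrict the medium, since $\Omega_0=\emptyset$ is allowed. For piecewise constant $\varepsilon$, interior regularity allows $\Omega_0=\{\operatorname{dist}(\cdot,\Gamma)>\delta_0\}$ for any $\delta_0>0$. If $\Gamma$ is a smooth surface away from a closed set $\Sigma$ of edges and vertices, local piecewise $H^1$ regularity [25] allows
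$$
\Omega_0=\{\operatorname{dist}(\cdot,\Sigma)>\delta_0\}\setminus\Gamma .
$$

Constants hidden in $\lesssim$ and $\simeq$ depend only on $\varepsilon_{\min}$, $\varepsilon_{\max}$, $V$ and $c_0$. In Sections 2 and 3 they may also depend on an integer $m\ge1$. Theorem 4.4 fixes $m$ in terms of the first three of these quantities.

### 2.2 Meshes and Spaces

Let $\mathbf Z\subset L^2(\Omega)^3$ be the space of divergence-free fields of mean zero, and let $P$ be the orthogonal projection onto it. By Fourier series, $\mathbf Z^\perp$ consists of the curl-free fields, and $\|\nabla P\mathbf v\|=\|\operatorname{curl}\mathbf v\|$.

On the cubic mesh of size $h=1/N$, let $\mathcal{ND}_h$ and $\mathcal{RT}_h$ be the lowest-order Nédélec and Raviart–Thomas spaces. We identify their members with the vectors of tangential values on edges and of normal values on faces. The basis function of an edge $e$ is $\mathbf N_e$.

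Let $\langle\cdot,\cdot\rangle$ be $h^3$ times the Euclidean product. It is the trapezoidal rule for $(\cdot,\cdot)$, and its norm satisfies $|\cdot|\simeq\|\cdot\|$. The map $\operatorname{curl}:\mathcal{ND}_h\to\mathcal{RT}_h$ is Yee's matrix $C$. We put $Z_h=\operatorname{range}C^{\mathsf T}$.

We also need a macro mesh. Let $M$ be the least positive integer with $M(M-1)^2\ge2m$, put $\ell=Mh$, and assume throughout that $h\le1/(20M)$. Divide each axis at grid points into intervals with lengths in $[\ell,2\ell]$. The resulting boxes carry spaces $\mathcal{ND}_\ell\subset\mathcal{ND}_h$ and $\mathcal{RT}_\ell\subset\mathcal{RT}_h$.

For a macro vertex $z$, let $\chi_z$ be its trilinear hat function, let $\omega_z$ be the support of $\chi_z$, and let $B_z=B(z,5\ell)$. We call $z$ *plain* if $B_z\subset\Omega_0$, and *enriched* otherwise. The union of the $\omega_z$ over enriched $z$ is $\Omega_h^i$. The remaining boxes form $\Omega_h^p$.

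### 2.3 Fundamental Inequalities

A *coefficient* is a measurable symmetric matrix field $a$ with $\varepsilon_{\min}\le a\le\varepsilon_{\max}$. For a ball $B$ we put
$$
\mathcal H_a(B)=\{\nabla u:\ u\in H^1(B),\ \operatorname{div}(a\nabla u)=0\}.
$$

**Theorem 2.3 (Meyers [21]).** There is $p\in(2,6]$, depending only on $\varepsilon_{\max}/\varepsilon_{\min}$, such that the following holds for every coefficient $a$ on $B=B(0,1)$. Here $p'=p/(p-1)$.

1. If $v\in H_0^1(B)$ and $\operatorname{div}(a\nabla v)=\operatorname{div}\mathbf G$ with $\mathbf G\in L^2(B)^3$, then $\|\nabla v\|_{L^{p'}(B)}\lesssim\|\mathbf G\|_{L^{p'}(B)}$.
2. If $\mathbf F\in\mathcal H_a(B)$, then $\|\mathbf F\|_{L^p(B(0,3/4))}\lesssim\|\mathbf F\|_B$.

The next two lemmas do not involve the medium.

**Lemma 2.4.** We have $\|C\|^2\le12h^{-2}$ and $\operatorname{range}C=\mathcal{RT}_h\cap\mathbf Z$. For $b\in Z_h$,
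$$
|b|\lesssim|Cb|,\qquad \big|\,\|Pb\|^2-|b|^2\big|\lesssim h^2|Cb|^2. \tag{2.1}
$$

*Proof.* At the discrete frequency $k$, the symbols of $C$ and of the divergence are $\mathrm i\kappa\times$ and $\mathrm i\kappa\cdot$, where $\kappa_i=2h^{-1}\sin(\pi k_ih)$. This gives all claims but the last. It also gives $\sum_i|\delta_ib|^2=|Cb|^2$ on $Z_h$, where $\delta_i$ is the difference quotient in direction $i$.

On each cell, the trapezoidal error for $\int b\cdot b$ does not change when a constant is added to $b$. Hence $\big|\|b\|^2-|b|^2\big|\lesssim h^2|Cb|^2$.

Let $\tilde b$ be the Raviart–Thomas field on the dual cubic mesh with the same coefficients as $b$. The vector $b$ is orthogonal to discrete gradients and constants, so $\tilde b\in\mathbf Z$. Corresponding components of $b$ and $\tilde b$ are convex combinations of nearby coefficients. Thus $\|b-Pb\|\le\|b-\tilde b\|\lesssim h|Cb|$. Now use $\|Pb\|^2=\|b\|^2-\|b-Pb\|^2$. ∎

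**Lemma 2.5 (A local homotopy).** There are linear maps $\Pi_\ell:L^2(\Omega)^3\to\mathcal{RT}_\ell$ and $\mathcal K:L^2(\Omega)^3\to L^2(\Omega)^3$ with the following properties at each macro vertex $z$.

1. On $\omega_z$, the fields $\Pi_\ell\mathbf D$ and $\mathcal K\mathbf D$ depend only on $\mathbf D|_{B_z}$, and $\|\Pi_\ell\mathbf D\|_{\omega_z}+\ell^{-1}\|\mathcal K\mathbf D\|_{\omega_z}\lesssim\|\mathbf D\|_{B_z}$.
2. If $\mathbf D$ is constant, then $\Pi_\ell\mathbf D=\mathbf D$ and $\mathcal K\mathbf D=0$.
3. If $\operatorname{div}\mathbf D=0$ in $B_z$, then $\mathbf D-\Pi_\ell\mathbf D=\operatorname{curl}\mathcal K\mathbf D$ in $\omega_z$, and
$$
\|\operatorname{curl}(\chi_z\mathcal K\mathbf D)\|\lesssim\|\mathbf D\|_{B_z}. \tag{2.2}
$$

*Proof.* We use the usual tensor product construction. In one variable, let $\pi^0f$ be the continuous piecewise linear function whose value at a macro node $x$ is the mean of $f$ over $(x-\ell/2,x+\ell/2)$. It reproduces affine functions. With a local primitive $F$ of $f$, put $\pi^1f=(\pi^0F)'$ and $Kf=F-\pi^0F$. Then
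$$
(Kf)'=f-\pi^1f,\qquad K(f')=f-\pi^0f,\qquad K1=0 .
$$
On a macro interval, $\pi^0f$, $\pi^1f$ and $\ell^{-1}Kf$ are bounded in $L^2$ by the norm of $f$ on the $\ell/2$-neighborhood of that interval.

Let $K_i$ be $K$ acting in $x_i$. Let $\mathcal P_i$ act in $x_i$, as $\pi^0$ on the $i$-th component and as $\pi^1$ on the other two. For divergence-free $\mathbf D$,
$$
\operatorname{curl}(K_1\mathbf D\times\mathbf e_1)=\big(-K_1(\partial_2D_2+\partial_3D_3),\ \partial_1K_1D_2,\ \partial_1K_1D_3\big)=\mathbf D-\mathcal P_1\mathbf D .
$$
This holds for smooth fields, and by mollification for $L^2$ fields. In particular $\mathcal P_1\mathbf D$ is divergence free. The same is true in the other two directions. Set
$$
\Pi_\ell=\mathcal P_3\mathcal P_2\mathcal P_1,\qquad \mathcal K\mathbf D=K_1\mathbf D\times\mathbf e_1+K_2\mathcal P_1\mathbf D\times\mathbf e_2+K_3\mathcal P_2\mathcal P_1\mathbf D\times\mathbf e_3 .
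$$
On $\omega_z$, only values in $\omega_z+[-\ell/2,\ell/2]^3\subset B_z$ are used. The identity in part 3 follows by telescoping, and (2.2) follows from the product rule. ∎

## 3 Local Solution Spaces and Conforming Immersed Spaces

### 3.1 Local Solution Spaces

At each enriched vertex we take a space
$$
S_z\subset\mathcal H_\varepsilon(B_z),\qquad \dim S_z\le m,
$$
which will be specified in Section 4. At a plain vertex, $S_z$ consists of the constant fields. In both cases the fields in $\varepsilon S_z$ are divergence free. Let $\Pi_z$ be the $L^2(B_z)$-orthogonal projection onto $\varepsilon S_z$. No compatibility between neighboring spaces is required.

### 3.2 Conforming Immersed Spaces

For an enriched $z$, consider the macro box whose lowest corner is $z$. Among its fine edges parallel to $\mathbf e_3$, take those whose four cells lie in the box, and keep the larger class of a checkerboard coloring in $(x_1,x_2)$. This leaves at least $M(M-1)^2/2\ge m$ edges.

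Choose $\dim S_z$ of them and call them the *carriers* of $z$. No two carriers, of the same vertex or of different vertices, lie on a common face. For a carrier $e$ put
$$
\lambda_e(d)=\frac{\langle d,C\mathbf N_e\rangle}{4h},\qquad d\in\mathcal{RT}_h .
$$
This is a multiple of the circulation of $d$ around $e$. The vectors $C\mathbf N_e$ of the carriers are orthogonal, with squared norm $4h$. Inside a box, the $i$-th component of a field in $\mathcal{RT}_\ell$ depends only on $x_i$, so its circulation vanishes. Therefore, for carriers $e$ and $e'$,
$$
\lambda_e(C\mathbf N_{e'})=\delta_{ee'},\qquad \lambda_e|_{\mathcal{RT}_\ell}=0,\qquad 4h\sum_e\lambda_e(d)^2\le|d|^2. \tag{3.1}
$$

Choose an $L^2(B_z)$-orthogonal basis $\{\mathbf s_e\}$ of $\varepsilon S_z$, indexed by the carriers of $z$, with $\|\mathbf s_e\|_{B_z}^2=h$. Define
$$
\boldsymbol\zeta_e=\chi_z\mathcal K\mathbf s_e+\mathbf c_e-\mathbf N_e .
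$$
Here $\mathbf c_e\in\mathcal{ND}_\ell$ is a combination of the basis functions of three mutually orthogonal macro edges at $z$, chosen so that $\boldsymbol\zeta_e$ has mean zero. The other two terms have integrals $O(h^3)$, so the coefficients of $\mathbf c_e$ are $O(1)$. By Lemma 2.5,
$$
\operatorname{supp}\boldsymbol\zeta_e\subset\omega_z,\qquad \int\boldsymbol\zeta_e=0,\qquad \|\boldsymbol\zeta_e\|+h\|\operatorname{curl}\boldsymbol\zeta_e\|\lesssim h^{3/2}. \tag{3.2}
$$

The immersed edge and face spaces are the ranges of
$$
W^{\rm e}b=b+\sum_e\lambda_e(Cb)\,\boldsymbol\zeta_e,\qquad W^{\rm f}d=d+\sum_e\lambda_e(d)\operatorname{curl}\boldsymbol\zeta_e ,
$$
where the sums run over all carriers. Both maps are the identity on $\Omega_h^p$. Let $\mathbb Q_1$ and $\mathbb Q_0$ be the continuous trilinear and the piecewise constant spaces. By definition, the following diagram commutes:
$$
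\begin{array}{ccccccc}
\mathbb Q_1&\xrightarrow{\ \nabla\ }&\mathcal{ND}_h&\xrightarrow{\ C\ }&\mathcal{RT}_h&\xrightarrow{\operatorname{div}}&\mathbb Q_0\\
\big\downarrow{\scriptstyle\rm id}&&\big\downarrow{\scriptstyle W^{\rm e}}&&\big\downarrow{\scriptstyle W^{\rm f}}&&\big\downarrow{\scriptstyle\rm id}\\
H^1&\xrightarrow{\ \nabla\ }&\mathbf H(\operatorname{curl})&\xrightarrow{\operatorname{curl}}&\mathbf H(\operatorname{div})&\xrightarrow{\operatorname{div}}&L^2 .
\end{array}\tag{3.3}
$$
We do not need $W^{\rm e}$ or $W^{\rm f}$ to be injective.

### 3.3 Interpolation

For a carrier $e$ of $z$, put $\alpha_e(\mathbf D)=h^{-1}(\mathbf D,\mathbf s_e)_{B_z}$. Define $I_h:L^2(\Omega)^3\to\mathcal{RT}_h$ by
$$
I_h\mathbf D=\Pi_\ell\mathbf D+\sum_e\alpha_e(\mathbf D)\,C(\mathbf N_e-\mathbf c_e).
$$

**Lemma 3.1.** The maps $W^{\rm f}$ and $I_h$ are uniformly bounded in $L^2$, and they enlarge supports by $O(h)$. For $\mathbf D\in\mathbf Z$ we have $I_h\mathbf D\in\operatorname{range}C$ and
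$$
\|\mathbf D-W^{\rm f}I_h\mathbf D\|^2\lesssim\sum_z\|\mathbf D-\Pi_z\mathbf D\|_{B_z}^2 . \tag{3.4}
$$

*Proof.* Boundedness and locality follow from Lemma 2.5, (3.1), (3.2) and the finite overlap of the balls. For $\mathbf D\in\mathbf Z$, the field $\Pi_\ell\mathbf D=\mathbf D-\operatorname{curl}\mathcal K\mathbf D$ lies in $\mathcal{RT}_h\cap\mathbf Z=\operatorname{range}C$. Hence so does $I_h\mathbf D$.

By (3.1), $\lambda_e(I_h\mathbf D)=\alpha_e(\mathbf D)$. The terms $\mathbf N_e$ and $\mathbf c_e$ therefore cancel, and
$$
W^{\rm f}I_h\mathbf D=\Pi_\ell\mathbf D+\sum_z\operatorname{curl}(\chi_z\mathcal K\Pi_z\mathbf D).
$$
The plain vertices may be included in this sum because $\mathcal K$ annihilates constants. Since $\sum_z\chi_z=1$, we obtain
$$
\mathbf D-W^{\rm f}I_h\mathbf D=\sum_z\operatorname{curl}\big(\chi_z\mathcal K(\mathbf D-\Pi_z\mathbf D)\big).
$$
Now apply (2.2). ∎

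## 4 Properties of Local Solutions

### 4.1 Dilation Operators

Let $a$ be a coefficient on $B=B(0,1)$. For $\mathbf F\in L^2(B)^3$, let $\nabla q$ be its orthogonal projection onto gradients. Let $u$ solve $\operatorname{div}(a\nabla u)=0$ with $u-q\in H_0^1(B)$. Define
$$
(L_a\mathbf F)(y)=2^{-3/2}(\nabla u)(y/2),\qquad y\in B .
$$
Then $\|L_a\|\lesssim1$. On $\mathcal H_a(B)$, the operator $L_a$ restricts a field to $B(0,1/2)$ and rescales it isometrically to $B$.

**Lemma 4.1.** Each $L_a$ is the sum of an operator of rank at most $n\lesssim1$ and an operator of norm at most $1/64$. Moreover, with $1/\sigma=1/2-1/p$,
$$
\|L_a-L_{\tilde a}\|\lesssim\|a-\tilde a\|_{L^1(B)}^{1/\sigma}. \tag{4.1}
$$

*Proof.* Normalize $u$ to have mean zero. Caccioppoli's inequality gives $\|L_a\mathbf F\|_B\lesssim\|u\|_B$. Require $u$ to be orthogonal to the first $n$ nonconstant Neumann eigenfunctions of the Laplacian on $B$. This imposes $n$ linear conditions on $\mathbf F$. For a large fixed $n$ it yields $\|L_a\mathbf F\|_B\le\|\mathbf F\|_B/64$, which proves the first claim.

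Let $u$ and $\tilde u$ correspond to $a$ and $\tilde a$, with the same $q$. Then $v=u-\tilde u\in H_0^1(B)$ solves $\operatorname{div}(a\nabla v)=\operatorname{div}\mathbf G$ with $\mathbf G=(\tilde a-a)\nabla\tilde u$. We use Caccioppoli's inequality, the embedding $W_0^{1,p'}\subset L^2$, Hölder's inequality and both parts of Theorem 2.3:
$$
\|\nabla v\|_{B(0,1/2)}\lesssim\|v\|_B+\|\mathbf G\|_{B(0,3/4)}\lesssim\|\mathbf G\|_{L^{p'}(B)}+\|\mathbf G\|_{B(0,3/4)}\lesssim\|a-\tilde a\|_{L^\sigma(B)}\|\mathbf F\|_B .
$$
Since the coefficients are bounded, (4.1) follows. ∎

The operators $L_a$ need not be normal, and their spectra depend on $a$. Nevertheless, each has a spectral gap of uniform size.

**Lemma 4.2 (A uniform gap).** There is $\eta\simeq1$ with the following property. For each $L=L_a$ there are $\gamma\in[1/16,1/8]$ and an $L$-invariant splitting $L^2(B)^3=U^+\oplus U^-$ with $\dim U^+\lesssim1$. There is also a norm
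$$
\|\mathbf F\|_*=\max\{\|\mathbf F^+\|_*,\|\mathbf F^-\|_*\}\simeq\|\mathbf F\|_B,
$$
where $\mathbf F^\pm$ are the components in $U^\pm$, such that
$$
\|L\mathbf F^+\|_*\ge(\gamma+2\eta)\|\mathbf F^+\|_*,\qquad \|L\mathbf F^-\|_*\le(\gamma-2\eta)\|\mathbf F^-\|_* . \tag{4.2}
$$

*Proof.* Write $L=L'+L''$ with $\operatorname{rank}L'\le n$ and $\|L''\|\le1/64$. For complex $w$ with $|w|>1/32$,
$$
w-L=(w-L'')(I-G(w)),\qquad G(w)=(w-L'')^{-1}L' .
$$
Here $G(w)$ has rank at most $n$ and norm at most some $c_1\lesssim1$.

Consider the family of holomorphic functions on $\{|w|>1/32\}\cup\{\infty\}$ that are bounded by $(1+c_1)^n$ and equal $1$ at infinity. It contains $\det(I-G(w))$, and it is compact by Montel's theorem. On this family the functional
$$
\Delta\mapsto\max_{1/16\le\gamma\le1/8}\ \min_{|w|=\gamma}|\Delta(w)|
$$
is continuous. It is positive because zeros are isolated. Hence $|\det(I-G(w))|\gtrsim1$ on some circle $|w|=\gamma$.

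The operator $I-G(w)$ preserves $\operatorname{range}G(w)+\operatorname{range}G(w)^*$, which has dimension at most $2n$, and it is the identity on the orthogonal complement. Cramer's rule gives $\|(w-L)^{-1}\|\lesssim1$ on the circle. By a Neumann series, the bound persists for $\big||w|-\gamma\big|\le2\eta$ with a uniform $\eta\in(0,1/64]$.

Let $U^+$ and $U^-$ be the spectral subspaces for the outside and the inside of the circle. They are real, and their Riesz projections are uniformly bounded. Contour integration gives, for $k\ge0$,
$$
\|(L|_{U^+})^{-k}\|\lesssim(\gamma+2\eta)^{-k},\qquad \|(L|_{U^-})^k\|\lesssim(\gamma-2\eta)^k .
$$
Thus (4.2) holds for the equivalent norms
$$
\|\mathbf F^+\|_*=\sup_{k\ge0}(\gamma+2\eta)^k\|L^{-k}\mathbf F^+\|_B,\qquad \|\mathbf F^-\|_*=\sup_{k\ge0}(\gamma-2\eta)^{-k}\|L^k\mathbf F^-\|_B .
$$

Finally, $L^k-(L'')^k$ has rank at most $kn$. If $\dim U^+>kn$, then $L^k\mathbf F=(L'')^k\mathbf F$ for some nonzero $\mathbf F\in U^+$. This implies $16^{-k}\lesssim64^{-k}$, which is false for a large fixed $k$. ∎

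### 4.2 A Taylor Expansion with Boundedly Many Terms

Fix $x\in\Omega$, and in this subsection write $B_r=B(x,r)$. Let $c\ge1$. Call an interval $\mathcal I\subset(0,1/4]$ *$(m,c)$-good* if, for each $r\in\mathcal I$, there is a space $S_r\subset\mathcal H_\varepsilon(B_r)$ of dimension at most $m$ such that
$$
\inf_{\mathbf s\in S_r}\|\mathbf F-\mathbf s\|_{B_r}\le c\Big(\frac rR\Big)^3\|\mathbf F\|_{B_R}\qquad\text{for all }R\in\mathcal I,\ R\ge r,\ \mathbf F\in\mathcal H_\varepsilon(B_R). \tag{4.3}
$$
The essential point is that one space serves all outer radii $R$.

**Lemma 4.3 (Nearly conical media).** There are $\delta>0$ and $m_1,c_2$, depending only on $\varepsilon_{\min}$ and $\varepsilon_{\max}$, with the following property. Let $a$ be a coefficient on $\mathbb R^3$ that is homogeneous of degree zero. Let $\mathcal I$ be an interval with largest element $r_0$, and suppose that
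$$
\frac1{|B_r|}\int_{B_r}|\varepsilon(y)-a(y-x)|\,dy\le2\delta\qquad\text{for all }r\in\mathcal I .
$$
Then $\mathcal I$ is $(m_1,c_2)$-good.

*Proof.* Apply Lemma 4.2 to $L=L_a$. For $r_i=2^{-i}r_0\in\mathcal I$, let $L_i$ be the dilation operator of $\varepsilon(x+r_i\,\cdot)$. By (4.1) and the homogeneity of $a$, a small $\delta$ ensures that $\|L_i-L\|_*\le\eta$.

*Step 1: invariant cones.* For $\theta\in\{1/2,1\}$ let $\mathcal C_\theta=\{\|\mathbf F^-\|_*\le\theta\|\mathbf F^+\|_*\}$. For $\mathbf F\in\mathcal C_\theta$, (4.2) gives
$$
\|(L_i\mathbf F)^+\|_*\ge(\gamma+\eta)\|\mathbf F^+\|_*,\qquad \|(L_i\mathbf F)^-\|_*\le\big(\theta(\gamma-2\eta)+\eta\big)\|\mathbf F^+\|_*\le\theta\gamma\|\mathbf F^+\|_* .
$$
So $L_i$ maps $\mathcal C_\theta\setminus\{0\}$ into itself. Put $U_0=U^+$ and $U_{i+1}=L_iU_i$. Each $U_i$ lies in $\mathcal C_{1/2}$ and has the dimension of $U^+$. Hence $\mathbf F\mapsto\mathbf F^+$ maps $U_i$ bijectively onto $U^+$.

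*Step 2: decay of the remainder.* Let $j<k$ and $\mathbf F_j\in L^2(B)^3$. By Step 1 there is $\mathbf s\in U_j$ such that the sequence
$$
\mathbf G_j=\mathbf F_j-\mathbf s,\qquad \mathbf G_{i+1}=L_i\mathbf G_i
$$
satisfies $\mathbf G_k^+=0$. Then none of $\mathbf G_j,\dots,\mathbf G_k$ lies in $\mathcal C_1\setminus\{0\}$. So $\|\mathbf G_i\|_*=\|\mathbf G_i^-\|_*$ for these indices, and (4.2) gives $\|\mathbf G_{i+1}\|_*\le\gamma\|\mathbf G_i\|_*$ for $j\le i<k$. Moreover,
$$
\|\mathbf s\|_*=\|\mathbf s^+\|_*\le\|\mathbf F_j\|_*+\|\mathbf G_j^-\|_*\le2\|\mathbf F_j\|_*+\tfrac12\|\mathbf s\|_* .
$$
Thus $\|\mathbf G_j\|_*\le5\|\mathbf F_j\|_*$, and
$$
\operatorname{dist}(L_{k-1}\cdots L_j\mathbf F_j,\ U_k)\lesssim8^{-(k-j)}\|\mathbf F_j\|_B . \tag{4.4}
$$

*Step 3: rescaling.* Let $r\in\mathcal I$ with $r_{k+1}<r\le r_k$. If $k=0$, take $S_r=\{0\}$. Otherwise, rescale $U_k$ to $B_{r_k}$ and restrict it to $B_r$. The resulting space $S_r$ lies in $\mathcal H_\varepsilon(B_r)$, because $U_k\subset\operatorname{range}L_{k-1}$.

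Given $R$ and $\mathbf F$ as in (4.3), choose $j$ with $r_j\le R<2r_j$. If $j\ge k$, then $R<4r$ and $\mathbf s=0$ suffices. If $j<k$, the fields $\mathbf F_i=r_i^{3/2}\mathbf F(x+r_i\,\cdot)$ satisfy $\mathbf F_{i+1}=L_i\mathbf F_i$ for $j\le i<k$. Since $8^{-(k-j)}\le(4r/R)^3$, (4.4) gives (4.3). ∎

**Theorem 4.4.** Under Assumption 2.1, the interval $(0,1/4]$ is $(m,c)$-good at every $x\in\Omega$. The numbers $m$ and $c$ depend only on $\varepsilon_{\min}$, $\varepsilon_{\max}$ and $V$.

*Proof.* We start with two observations. First, an interval whose endpoints have ratio at most $\kappa$ is $(0,\kappa^3)$-good.

Second, let an $(m',c')$-good interval end at $\rho$ and an $(m'',c'')$-good interval begin at $\rho$, both containing $\rho$. Then their union is $(m'+m'',c'c'')$-good. Indeed, for $r\le\rho\le R$, approximate $\mathbf F$ on $B_\rho$ from the space $S_\rho''$. The remainder lies in $\mathcal H_\varepsilon(B_\rho)$, so it can be approximated on $B_r$ from $S_r'$. Hence $S'_r+S''_\rho|_{B_r}$ satisfies (4.3).

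Let $\mu$ be the average over $\theta\in S^2$ of the variation measures of $r\mapsto\varepsilon(x+r\theta)$ on $(0,1/4)$. Its mass is at most $V$. Cut the interval at the points where $\mu((0,r])$ first reaches $\delta,2\delta,\dots$. This gives points $0=\rho_0<\dots<\rho_n=1/4$ with
$$
n\le V/\delta+1,\qquad \mu((\rho_i,\rho_{i+1}))\le\delta .
$$

By Fubini's theorem we can choose $r_*\in(\rho_i,\rho_{i+1})$ so that $a(y)=\varepsilon(x+r_*y/|y|)$ is a coefficient and
$$
\frac1{4\pi}\int_{S^2}|\varepsilon(x+r\theta)-a(\theta)|\,d\theta\le\delta\qquad\text{for a.e. }r\in(\rho_i,\rho_{i+1}).
$$
Fix $\kappa\ge1$ with $\varepsilon_{\max}\kappa^{-3}\le\delta$. For positive $r\in[\kappa\rho_i,\rho_{i+1}]$, the ball $B_{\rho_i}$ fills at most the fraction $\kappa^{-3}$ of $B_r$. Lemma 4.3 therefore applies to this range of radii. The rest of $[\rho_i,\rho_{i+1}]$ is covered by the first observation. Joining these at most $2n$ intervals proves the theorem. ∎

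From now on $m$ is this number. At an enriched vertex, $S_z$ is the space $S_r$ for $x=z$ and $r=5\ell$. There is no circularity, since $m$ does not depend on $r$.

### 4.3 Approximation of Maxwell Fields

**Lemma 4.5.** Let $\mathbf D\in\mathbf Z$ and $\mathbf E=\varepsilon^{-1}\mathbf D\in\mathbf H(\operatorname{curl};\Omega)$. Then
$$
\Big(\sum_z\|\mathbf D-\Pi_z\mathbf D\|_{B_z}^2\Big)^{1/2}\lesssim h\big(\|\mathbf E\|+\|\operatorname{curl}\mathbf E\|\big).
$$

*Proof.* For the plain vertices, use Poincaré's inequality and Assumption 2.2.

Let $z$ be enriched. Put $\mathbf w=P\mathbf E$, so that $\|\nabla\mathbf w\|=\|\operatorname{curl}\mathbf E\|$. Let $R_k=5\ell\,2^k$ and $B_z^k=B(z,R_k)$ for $0\le k\le n$, where $1/8<R_n\le1/4$. Let $\bar{\mathbf w}_k$ be the mean of $\mathbf w$ on $B_z^k$.

On this ball, $\mathbf E-(\mathbf w-\bar{\mathbf w}_k)$ is a gradient $\nabla q_k$. Let $\mathbf F_k=\nabla u_k\in\mathcal H_\varepsilon(B_z^k)$, where $u_k-q_k\in H_0^1(B_z^k)$. Since $\operatorname{div}\mathbf D=0$,
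$$
\operatorname{div}\big(\varepsilon\nabla(u_k-q_k)\big)=\operatorname{div}\big(\varepsilon(\mathbf w-\bar{\mathbf w}_k)\big).
$$
The energy estimate and Poincaré's inequality give $\|\mathbf E-\mathbf F_k\|_{B_z^k}\lesssim R_k\|\nabla\mathbf w\|_{B_z^k}$.

On $B_z$ write
$$
\mathbf E=(\mathbf E-\mathbf F_0)+\sum_{k<n}(\mathbf F_k-\mathbf F_{k+1})+\mathbf F_n .
$$
Apply (4.3) to $\mathbf F_k-\mathbf F_{k+1}$ with $R=R_k$, and to $\mathbf F_n$ with $R=R_n$. This gives
$$
\|\mathbf D-\Pi_z\mathbf D\|_{B_z}\lesssim\inf_{\mathbf s\in S_z}\|\mathbf E-\mathbf s\|_{B_z}\lesssim\ell\sum_{k=0}^n2^{-2k}\|\nabla\mathbf w\|_{B_z^k}+2^{-3n}\|\mathbf E\|_{B_z^n}.
$$
For fixed $k$, each point lies in $O(2^{3k})$ of the balls $B_z^k$. By Minkowski's inequality, the Euclidean norm over $z$ of the right-hand side is at most a constant times
$$
\ell\sum_k2^{-k/2}\|\nabla\mathbf w\|+2^{-3n/2}\|\mathbf E\| .
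$$
Since $2^{-n}\simeq\ell\simeq h$, the claim follows. ∎

**Remark 4.6.** Suitable spaces can also be obtained from one singular value decomposition per vertex, in the spirit of [3]. Consider the map
$$
\bigoplus_k\mathcal H_\varepsilon(B_z^k)\to L^2(B_z)^3,\qquad (\mathbf F_k)\mapsto\sum_k2^{11k/4}\,\mathbf F_k|_{B_z}.
$$
By Theorem 4.4 its $(m+1)$-st singular value is $O(1)$. The span of its leading $m$ left singular vectors thus satisfies (4.3) with exponent $11/4$. The proof of Lemma 4.5 works for every exponent above $5/2$.

## 5 Maxwell Eigenvalue Problems

### 5.1 Scheme

Define a symmetric matrix $\Xi_0$ by
$$
\langle\Xi_0d,d\rangle=(\varepsilon^{-1}W^{\rm f}d,W^{\rm f}d)+s_h(d), \tag{5.1}
$$
with the stabilization
$$
s_h(d)=\varepsilon_{\max}^{-1}\|d-I_hW^{\rm f}d\|_{\Omega_h^i}^2+\frac{h^2}6\sum_{i=1}^3\big((\varepsilon^{-1})_{ii}\,\partial_id_i,\partial_id_i\big)_{\Omega_h^p}.
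$$

On a cell $K\subset\Omega_h^p$ we have $W^{\rm f}d=d$, and the last term is exactly the error of the trapezoidal rule. Such a cell therefore contributes
$$
\frac{h^3}8\sum_{v\text{ vertex of }K}d|_K(v)\cdot\varepsilon^{-1}d|_K(v). \tag{5.2}
$$
For scalar $\varepsilon$ this assembles to Yee's diagonal matrix. For a tensor it is the centered bulk formula of [26].

The matrix $\Xi_0$ might reduce the time step by a constant factor, so we filter it. Call an edge $e$ *far* if both $\mathbf N_e$ and $I_hC\mathbf N_e$ vanish in the interior of $\Omega_h^i$. Let $X$ be the diagonal projection onto the edges that are not far. Put
$$
\Lambda=\frac{12}{\varepsilon_{\min}h^2},\qquad Q=\Lambda^{-1}CXC^{\mathsf T},\qquad k=\big\lceil2\varepsilon_{\min}\|\Xi_0\|\big\rceil .
$$
The immersed Hodge star is
$$
\Xi=\big(I-k^{-1}\Xi_0Q\big)^k\,\Xi_0 . \tag{5.3}
$$

Let $\mathcal A$ be the self-adjoint operator in $\mathbf Z$ given by the form $(\varepsilon^{-1}\operatorname{curl}\cdot,\operatorname{curl}\cdot)$ on $\mathbf Z\cap H^1(\Omega)^3$. Its inverse $T$ is compact. Let $A_h=C^{\mathsf T}\Xi C$ and $A_h^0=C^{\mathsf T}\Xi_0C$, both acting on $Z_h$. The eigenvalues of $\mathcal A$ and $A_h$, in increasing order and with multiplicity, are $\omega_j^2$ and $\omega_{h,j}^2$.

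### 5.2 Coercivity and Stability

**Lemma 5.1.** We have $\langle\Xi_0d,d\rangle\simeq|d|^2$ for all $d\in\mathcal{RT}_h$.

*Proof.* The upper bound follows from Lemma 3.1 and an inverse inequality. For the lower bound, note that $d=W^{\rm f}d$ on $\Omega_h^p$, while
$$
\|d\|_{\Omega_h^i}\le\|d-I_hW^{\rm f}d\|_{\Omega_h^i}+\|I_hW^{\rm f}d\|\lesssim s_h(d)^{1/2}+\|W^{\rm f}d\| .\qquad∎
$$

**Theorem 5.2.** The matrix $\Xi$ is symmetric, and $\langle\Xi d,d\rangle\simeq|d|^2$. Moreover:

1. There is $c_3\lesssim1$ such that $\Xi$ couples only faces at distance at most $c_3h$. Its rows at distance more than $c_3h$ from $\Omega\setminus\Omega_0$ are those of (5.2).
2. $\|A_h\|\le\Lambda$.
3. The inverses $T_h=A_h^{-1}$ and $T_h^0=(A_h^0)^{-1}$ satisfy $\|T_h\|\lesssim1$ and $\|T_h-T_h^0\|\lesssim h^2$.

*Proof.* By Lemma 5.1, $k\lesssim1$. So $\Xi-\Xi_0$ is a sum of products of boundedly many local matrices, and each product contains $X$. The set $\Omega_h^i$ and the edges that are not far lie within $O(h)$ of $\Omega\setminus\Omega_0$. This proves part 1.

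Put $G=\Xi_0^{1/2}Q\,\Xi_0^{1/2}$. Since $\|Q\|\le\varepsilon_{\min}$, we have $0\le G\le k/2$. Also,
$$
\Xi=\Xi_0^{1/2}(I-G/k)^k\,\Xi_0^{1/2},
$$
which is symmetric. For $0\le t\le k/2$ we have $1+t\le(1-t/k)^{-k}\le1+2^{k+1}t$. Therefore
$$
\Xi_0^{-1}+Q\ \le\ \Xi^{-1}\ \le\ \Xi_0^{-1}+2^{k+1}Q . \tag{5.4}
$$
In particular, $\langle\Xi d,d\rangle\simeq|d|^2$.

Let $b$ be supported on far edges, and let $d=Cb$. Then every $\lambda_e(d)$ vanishes, so $W^{\rm f}d=d$. Both $d$ and $I_hd$ vanish in $\Omega_h^i$. Only the terms (5.2) remain in (5.1), and
$$
\langle\Xi_0d,d\rangle\le\varepsilon_{\min}^{-1}|d|^2\le\Lambda|b|^2 .
$$
Thus $\|\Xi_0^{1/2}C(I-X)\|^2\le\Lambda$, which is equivalent to $C(I-X)C^{\mathsf T}\le\Lambda\Xi_0^{-1}$. Adding $CXC^{\mathsf T}=\Lambda Q$ and using (5.4) gives $CC^{\mathsf T}\le\Lambda\Xi^{-1}$. This is part 2.

The bound $\|T_h\|\lesssim1$ follows from (2.1). For $f\in Z_h$,
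$$
\langle T_hf,f\rangle=\min\{\langle\Xi^{-1}y,y\rangle:\ C^{\mathsf T}y=f\},
$$
with minimizer $y=\Xi CT_hf$. The same formula holds for $T_h^0$ and $\Xi_0$. Every admissible $y$ satisfies $\langle Qy,y\rangle\le\Lambda^{-1}|f|^2$. Hence (5.4) gives $0\le T_h-T_h^0\le2^{k+1}\Lambda^{-1}$. ∎

### 5.3 An Error Equation

Define the magnetic reconstruction
$$
J=PW^{\rm e}:Z_h\to\mathbf Z .
$$
Let $J^*$ be its adjoint with respect to $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$.

**Lemma 5.3 (Error equation).** Let $\mathbf f\in\mathbf Z$ and $\mathbf D=\operatorname{curl}T\mathbf f$. Then
$$
\big((T-JT_h^0J^*)\mathbf f,\mathbf f\big)=\min_{b\in Z_h}\Big\{\|\varepsilon^{-1/2}(\mathbf D-W^{\rm f}Cb)\|^2+s_h(Cb)\Big\}, \tag{5.5}
$$
and the minimum is attained at $b=T_h^0J^*\mathbf f$.

*Proof.* We have $\operatorname{curl}\varepsilon^{-1}\mathbf D=\mathbf f$ and $(\varepsilon^{-1}\mathbf D,\mathbf D)=(T\mathbf f,\mathbf f)$. By (3.3),
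$$
(\varepsilon^{-1}\mathbf D,W^{\rm f}Cb)=(\mathbf f,W^{\rm e}b)=\langle J^*\mathbf f,b\rangle .
$$
The expression in braces therefore equals $(T\mathbf f,\mathbf f)-2\langle J^*\mathbf f,b\rangle+\langle A_h^0b,b\rangle$. Minimizing over $b$ gives the result. ∎

### 5.4 Error Estimates

The next lemma explains why the magnetic mass matrix can remain the identity. It relies on the vanishing means in (3.2).

**Lemma 5.4.** For $b\in Z_h$ we have $\big|\|Jb\|^2-|b|^2\big|\lesssim h^2|Cb|^2$. Consequently,
$$
\|J\|\lesssim1,\qquad \big\|T_h^{1/2}(J^*J-I)T_h^{1/2}\big\|\lesssim h^2 . \tag{5.6}
$$

*Proof.* Put $\boldsymbol\xi=W^{\rm e}b-b$. By (3.1), (3.2) and Poincaré's inequality on each $\omega_z$,
$$
\|\boldsymbol\xi\|\lesssim h|Cb|,\qquad |(\boldsymbol\xi,\mathbf v)|\lesssim h^2|Cb|\,\|\nabla\mathbf v\|\quad\text{for }\mathbf v\in H^1(\Omega)^3 . \tag{5.7}
$$
Now
$$
\|Jb\|^2=\|Pb\|^2+2(\boldsymbol\xi,Pb)+\|P\boldsymbol\xi\|^2,\qquad \|\nabla Pb\|\simeq|Cb| .
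$$
The first claim follows from (5.7) and (2.1). It implies (5.6), because $h|Cb|\lesssim|b|$ and $|Cb|^2\lesssim\langle A_hb,b\rangle$. ∎

**Theorem 5.5.** For all $\mathbf f\in\mathbf Z$,
$$
\|T\mathbf f-JT_hJ^*\mathbf f\|+h\,\|\operatorname{curl}T\mathbf f-W^{\rm f}CT_hJ^*\mathbf f\|\lesssim h^2\|\mathbf f\| .
$$

*Proof.* Let $\mathbf D=\operatorname{curl}T\mathbf f$, so that $\|\mathbf D\|\lesssim\|\mathbf f\|$. By Lemma 3.1 we may take $Cb=I_h\mathbf D$ in (5.5). Lemmas 3.1 and 4.5 give
$$
\|\mathbf D-W^{\rm f}I_h\mathbf D\|\lesssim h\|\mathbf f\| .
$$

The first part of $s_h(I_h\mathbf D)$ is $O(h^2\|\mathbf f\|^2)$, since
$$
I_h\mathbf D-I_hW^{\rm f}I_h\mathbf D=I_h(\mathbf D-W^{\rm f}I_h\mathbf D).
$$
For the second part, let $O\subset\Omega_h^p$ be a macro box with vertex $z$. On $O$ we have $I_h\mathbf D=\Pi_\ell\mathbf D$, and $\Pi_z\mathbf D$ is constant. An inverse inequality and Lemma 2.5 give
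$$
h\|\nabla I_h\mathbf D\|_O\lesssim\|\Pi_\ell(\mathbf D-\Pi_z\mathbf D)\|_O\lesssim\|\mathbf D-\Pi_z\mathbf D\|_{B_z}.
$$
We sum the squares using Lemma 4.5.

Thus (5.5) lies between $0$ and a constant times $h^2\|\mathbf f\|^2$. Since $T-JT_h^0J^*$ is self-adjoint, its norm is $O(h^2)$. Evaluating (5.5) at the minimizer bounds the second term. This proves the theorem with $T_h^0$ in place of $T_h$. To pass to $T_h$, use Theorem 5.2(3), $\|J\|\lesssim1$ and $\|W^{\rm f}C\|\lesssim h^{-1}$. ∎

**Theorem 5.6 (Second-order eigenfrequencies).** Under Assumptions 2.1 and 2.2,
$$
\big|\omega_{h,j}^{-2}-\omega_j^{-2}\big|\lesssim h^2\qquad\text{for }1\le j\le\dim Z_h ,
$$
with a constant independent of $j$. In particular, $|\omega_{h,j}-\omega_j|\lesssim\omega_j^3h^2$ whenever $\omega_jh$ is below a fixed threshold.

*Proof.* The operators $JT_hJ^*$ and $T_h^{1/2}J^*JT_h^{1/2}$ have the same nonzero eigenvalues, with the same multiplicities. The first is within $O(h^2)$ of $T$ by Theorem 5.5. The second is within $O(h^2)$ of $T_h$ by (5.6). Apply the min–max principle twice. ∎

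The bound $\omega_j^3h^2$ has the same form as the dispersion error of Yee's scheme in vacuum.

## 6 Time-Dependent Maxwell Problems

### 6.1 Scheme

Let $\mathbf g\in C^6((-\infty,t_*];\mathbf Z)$ vanish for $t\le0$, and let $\|\mathbf g\|_{C^6}$ be its norm in this space. No spatial smoothness is required. An electric current $\mathbf j$ with $\varepsilon^{-1}\mathbf j\in\mathbf H(\operatorname{curl})$ is reduced to a source of this form by replacing $\mathbf D$ with $\mathbf D+\int_0^t\mathbf j$.

Both (1.1) and (1.2) start from rest. With $t_n=n\tau$, the discrete source is given by the local formula
$$
\langle g^n,b\rangle=(\mathbf g(t_n),W^{\rm e}b)\qquad\text{for all }b\in\mathcal{ND}_h .
$$
If $Cb=0$, then $W^{\rm e}b=b\in\mathbf Z^\perp$. Hence $g^n=J^*\mathbf g(t_n)\in Z_h$.

We assume Yee's condition
$$
\tau\le\nu h\sqrt{\varepsilon_{\min}/3},\qquad 0<\nu<1 . \tag{6.1}
$$
By Theorem 5.2 it implies $\tau^2\|A_h\|\le4\nu^2$, which is the stability condition of the leapfrog method. Once the source is off, the energy $\langle\Xi d^n,d^n\rangle+\langle b^{n-1/2},b^{n+1/2}\rangle$ is conserved, because $\Xi$ is symmetric. In this section, constants may also depend on $\nu$ and $t_*$.

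### 6.2 An Error Equation

The potential $\mathbf u(t)=\int_0^t\mathbf H$ satisfies $\mathbf D=\operatorname{curl}\mathbf u$ and $\mathbf u''+\mathcal A\mathbf u=\mathbf g$. Duhamel's formula reads
$$
\mathbf u'(t)=\int_0^\infty\cos(s\mathcal A^{1/2})\,\mathbf g(t-s)\,ds .
$$
It shows that $\mathbf u$ is of class $C^7$ with values in $\mathbf Z$. The equation then gives
$$
\|\mathcal A\mathbf u\|_{C^5}\lesssim\|\mathbf g\|_{C^6}. \tag{6.2}
$$

Likewise, put $u^n=\tau\sum_{i<n}b^{i+1/2}\in Z_h$. Then $d^n=Cu^n$ and $\delta_\tau^2u^n+A_hu^n=g^n$, where $\delta_\tau^2$ is the centered second difference quotient. We write $\bar\partial$ for the backward difference quotient, and set $R_h=T_hJ^*\mathcal A$.

**Lemma 6.1 (Error equation).** The error $\theta^n=u^n-R_h\mathbf u(t_n)$ vanishes for $n\le0$ and satisfies
$$
\delta_\tau^2\theta^n+A_h\theta^n=r^n:=(J^*-R_h)\mathbf u''(t_n)+R_h(\mathbf u''-\delta_\tau^2\mathbf u)(t_n). \tag{6.3}
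$$
For $t_{n+1}\le t_*$ we have $|T_h^{1/2}r^n|+|T_h^{1/2}\bar\partial r^n|\lesssim h^2\|\mathbf g\|_{C^6}$.

*Proof.* The identity follows from $A_hR_h\mathbf u=J^*(\mathbf g-\mathbf u'')$. For $\mathbf v$ in the domain of $\mathcal A$,
$$
(J^*-R_h)\mathbf v=J^*(\mathbf v-JR_h\mathbf v)+(J^*J-I)T_hJ^*\mathcal A\mathbf v .
$$
Theorem 5.5 and (5.6) give $|T_h^{1/2}(J^*-R_h)\mathbf v|\lesssim h^2\|\mathcal A\mathbf v\|$. Also $|R_h\mathbf v|\lesssim\|\mathcal A\mathbf v\|$. Taylor's formula in time, (6.2) and $\tau\lesssim h$ complete the proof. ∎

### 6.3 Convergence Analysis

**Theorem 6.2.** Under Assumptions 2.1 and 2.2 and condition (6.1), for $t_{n+1}\le t_*$,
$$
\|\mathbf H(t_{n+1/2})-Jb^{n+1/2}\|+h\,\|\mathbf E(t_n)-\varepsilon^{-1}W^{\rm f}d^n\|\lesssim h^2\|\mathbf g\|_{C^6}.
$$

*Proof.* Expand (6.3) in eigenvectors of $A_h$. For the eigenvalue $\omega^2$, define $\vartheta\in(0,\pi)$ by $2\sin(\vartheta/2)=\tau\omega$. The corresponding components satisfy
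$$
\hat\theta^n=\tau^2\sum_{0\le i<n}\frac{\sin((n-i)\vartheta)}{\sin\vartheta}\,\hat r^i,\qquad \sin\vartheta\ge\tau\omega\sqrt{1-\nu^2}.
$$
Hence $|\theta^n|\lesssim\tau\sum_{i<n}|T_h^{1/2}r^i|$. The same argument applies to $\bar\partial\theta$. By Lemma 6.1,
$$
|\theta^n|+|\bar\partial\theta^{n+1}|\lesssim h^2\|\mathbf g\|_{C^6}.
$$

Now write
$$
\begin{aligned}
Jb^{n+1/2}-\mathbf H(t_{n+1/2})&=J\bar\partial\theta^{n+1}+(JR_h-I)\bar\partial\mathbf u(t_{n+1})+\big(\bar\partial\mathbf u(t_{n+1})-\mathbf u'(t_{n+1/2})\big),\\
W^{\rm f}d^n-\mathbf D(t_n)&=W^{\rm f}C\theta^n+(W^{\rm f}CR_h-\operatorname{curl})\mathbf u(t_n).
\end{aligned}
$$
Apply Theorem 5.5, (6.2), Taylor's formula and $\|W^{\rm f}C\|\lesssim h^{-1}$. ∎

Smooth observables of the magnetic field need no reconstruction.

**Corollary 6.3.** Let $\mathbf v$ be a smooth field, and let $v_h$ be the vector of its tangential edge averages. Then, with a constant that also depends on $\mathbf v$,
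$$
\big|\langle b^{n+1/2},v_h\rangle-(\mathbf H(t_{n+1/2}),\mathbf v)\big|\lesssim h^2\|\mathbf g\|_{C^6}.
$$

*Proof.* If $\mathbf v$ is curl free, then $Cv_h=0$ and both terms vanish. So assume that $\mathbf v\in\mathbf Z$, and put $b=b^{n+1/2}$. Since $b=\bar\partial\theta^{n+1}+R_h\bar\partial\mathbf u(t_{n+1})$ and $\|CT_h\|\lesssim1$, we have $|b|\lesssim|Cb|\lesssim\|\mathbf g\|_{C^6}$.

Each $\mathbf N_e$ is symmetric about the midpoint of $e$, and its integral is $h^3$ times the unit tangent. Thus $\langle b,v_h\rangle=(b,\mathbf v)+O(h^2|b|)$. By (5.7), $(b,\mathbf v)=(Jb,\mathbf v)+O(h^2|Cb|)$. Theorem 6.2 finishes the proof. ∎

## 7 Concluding Remarks

Field singularities at dielectric edges and corners do not limit the order of Yee's scheme. A symmetric positive definite material matrix with a bounded stencil restores second order with the same unknowns, curl updates and time step limit. With $\Omega_0=\emptyset$, the stencil width and the error constants depend on the medium only through $\varepsilon_{\min}$, $\varepsilon_{\max}$ and $V$. They stay bounded when a layer becomes thin, an angle closes or two bodies touch.

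The result has three limitations. First, the modified rows occupy a tube of fixed radius around the singular set, as in fixed-area enrichment [18]. We have not proved that a bounded number of cell layers there would suffice.

Second, the local spaces use the medium beyond the stencil. For general measurable coefficients, constructions that see only a bounded number of layers cannot converge uniformly [27]. We assume that the local spaces and the integrals in (5.1) are computed exactly before time stepping. The stencil bound given by the proof may be large, and we report no computations.

Third, the analysis covers periodic, lossless, nonmagnetic media, and its constants depend on the contrast. Perfect conductors and discontinuous permeability are not treated.
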